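\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Lipschitz bound for the RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RSK correspondence assigns a Young diagram with $n$ cells to every
permutation in $S_n$. How many cells can move when the permutation is
multiplied by $t$ adjacent transpositions? Bhatnagar and Linial proved
the bound $O(\sqrt{nt\ln t})$ for $t\ge2$ and, by a separate argument,
the sharp bound $\sqrt{n/2}$ for $t=1$.

We prove the bound $\frac12\sqrt{nt(2+\ln t)}$, which contains both.
The proof consists of Greene's theorem, a summation by parts and the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence \cite{Rob,Sch,Knu}
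encodes a permutation $\pi\in S_n$ by two standard Young tableaux with
a common shape $\lambda(\pi)$. Do nearby permutations have nearby
shapes? The main theorem of Bhatnagar and Linial \cite{BL} says that
$t\ge2$ adjacent transpositions move $O(\sqrt{nt\ln t})$ cells of the
shape. We give a short proof of this theorem, in the explicit form
\[
\text{number of cells moved}\ \le\ \tfrac12\sqrt{nt(2+\ln t)}
\qquad (n,t\ge1).
\]
The right-hand side is at most $\sqrt{nt\ln t}$ for $t\ge2$. At $t=1$
it equals $\sqrt{n/2}$, their sharp bound for a single transposition.

The rest of this section fixes notation and compares our argument with
earlier work. Section~\ref{sec:upper} contains the whole proof.
Section~\ref{sec:construction}, which is not needed for the proof,
recalls the construction of \cite{BL} and shows that our key inequality
is sharp for every $t$. Section~\ref{sec:conclusions} discusses the
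logarithmic factor and other metrics.

\subsection{Notation and Preliminaries}

We write a {\em partition} of $n$ as a sequence of integers
$\lambda_1\ge\lambda_2\ge\dots\ge0$ with sum $n$, so that
$\lambda_i=0$ for $i>n$. We identify it with its {\em diagram}, whose
$i$-th row has $\lambda_i$ cells. The column lengths form the
{\em conjugate} partition $\lambda'$. For two partitions of $n$, the
number of cells of one that lie outside the other is
\[
\Delta=\Delta(\lambda,\mu)=\frac12\sum_{i=1}^n|\lambda_i-\mu_i|.
\]

Permutations are written in one-line notation. Left-multiplication by
the {\em adjacent transposition} $(a,a+1)$ exchanges the values $a$ and
$a+1$, and $d(\pi,\tau)$ is the smallest number of such steps leading
from $\pi$ to $\tau$. These are the two distances used in \cite{BL},
where the {\em Lipschitz constant} $L(n,t)$ is the maximum of
$\Delta(\lambda(\pi),\lambda(\tau))/t$ over $\pi,\tau\in S_n$ with
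$d(\pi,\tau)=t$.

\subsection{The RSK Correspondence}

We will not need the insertion algorithm, for which see
\cite[Chapter 7]{Sta}. The only result that we use without proof is
the classical description of the shape by increasing subsequences.

\begin{theorem}[Greene \cite{Gre}]\label{thm:Greene}
Let $\pi\in S_n$ have shape $\lambda$, and let $g_j(\pi)$ be the
largest size of a union of $j$ (possibly empty) increasing subsequences
of $\pi$. Then $g_j(\pi)=\lambda_1+\dots+\lambda_j$ for every $j\ge0$.
\end{theorem}

\subsection{Motivation and Related Work}

The proof of \cite[Theorem 3.3]{BL}, the only earlier proof that we
know of, has two parts:
\begin{enumerate}
\item[(1)] The partial sums of the row lengths of the two shapes are
close.
\item[(2)] Two diagrams with close partial sums differ in few cells.
\end{enumerate}

Part (1) follows quickly from Greene's theorem. We keep the argument of
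\cite[Proposition 2.1 and Lemma 3.4]{BL} for it, and give it in full as
Lemma~\ref{lem:sums}. Similar estimates were later used by O'Donnell
and Wright \cite{OW} for words, and by Kammoun \cite{Kam} for
conjugation-invariant random permutations.

The difficulty lies in part (2). Bhatnagar and Linial cut the symmetric
difference of the diagrams into blocks, normalize the blocks by three
reductions, and arrive at a nonlinear optimization problem. They treat
this problem by exchange arguments and two applications of the
Karush--Kuhn--Tucker conditions. Their sharp bound for $t=1$
\cite[Theorem 2.3]{BL} comes from a separate injection.

We replace all of this by the inequality
\[
\sum_i(2i-1)(\lambda_i-\mu_i)^2\le 2nt.
\]
Its left-hand side is a quadratic form with no absolute values, so
Abel's summation by parts bounds it directly in terms of the partial
sums. The tools are classical. Our contribution is this inequality and
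the deduction of the theorem from it.

\section{Bounds on the Lipschitz Constant}

\subsection{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:main}
Let $\pi,\tau\in S_n$ have shapes $\lambda,\mu$, and let
$d(\pi,\tau)=t\ge1$. Then
\[
\Delta(\lambda,\mu)\le\tfrac12\sqrt{nt(2+\ln t)}.
\]
\end{theorem}

Throughout, we write
\[
\delta_i=\lambda_i-\mu_i,\qquad F_j=\delta_1+\dots+\delta_j,\qquad F_0=0.
\]
We first confine the $F_j$ to an interval of length $t$.

\begin{lemma}\label{lem:sums}
In the setting of Theorem~\ref{thm:main}, there are integers $r,s\ge0$
with $r+s=t$ such that
\begin{equation}\label{eq:sums}
-r\le F_j\le s\qquad(0\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Regard subsequences as sets of positions. Suppose that $a$ precedes
$a+1$ in $\sigma$, and that exchanging these values gives $\sigma'$.
This creates one inversion and changes no other comparison. So a union
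of $j$ increasing subsequences of $\sigma'$ is also such a union in
$\sigma$, and the converse holds after deleting the position of $a$.
Hence $0\le g_j(\sigma)-g_j(\sigma')\le1$ for all $j$.

On a path of $t$ steps from $\pi$ to $\tau$, let $s$ steps create an
inversion and $r$ steps remove one. Summing along the path gives
$-r\le g_j(\pi)-g_j(\tau)\le s$, which is \eqref{eq:sums} by
Theorem~\ref{thm:Greene}.
\end{proof}

The key inequality concerns partitions alone.

\begin{lemma}\label{lem:key}
If two partitions $\lambda,\mu$ of $n$ satisfy \eqref{eq:sums} with
$r+s=t$, then
\[
\sum_{i=1}^n(2i-1)\,\delta_i^2\le 2nt.
\]
\end{lemma}

We deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_q$ be the number of rows $i$ with $|\delta_i|\ge q$. By
Lemma~\ref{lem:sums}, $|\delta_i|=|F_i-F_{i-1}|\le t$, and so
$2\Delta=m_1+\dots+m_t$. Any $m$ distinct positive odd numbers add up
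to at least $m^2$, with equality for the first $m$. Together with
Lemma~\ref{lem:key}, this gives
\[
\sum_{q=1}^t(2q-1)\,m_q^2
\le\sum_{q=1}^t(2q-1)\sum_{i:\,|\delta_i|\ge q}(2i-1)
=\sum_{i=1}^n(2i-1)\,\delta_i^2\le 2nt.
\]
By the Cauchy--Schwarz inequality,
\[
(2\Delta)^2
\le\Bigl(\sum_{q=1}^t(2q-1)\,m_q^2\Bigr)
   \Bigl(\sum_{q=1}^t\frac1{2q-1}\Bigr)
\le 2nt\Bigl(1+\frac12\ln t\Bigr),
\]
since $\frac1{2q-1}\le\int_{q-1}^{q}\frac{dx}{2x}$ for $q\ge2$, by
convexity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put
\[
u_i=i\lambda_i+\sum_{k>i}\lambda_k,\qquad
v_i=i\mu_i+\sum_{k>i}\mu_k.
\]
Here $u_i$ counts the cells in the first $\lambda_i$ columns of
$\lambda$, so $n=u_1\ge u_2\ge\dots\ge u_{n+1}=0$. The same holds for
the $v_i$. Summation by parts and \eqref{eq:sums} give
\begin{align*}
\sum_{i=1}^n\delta_iu_i&=\sum_{i=1}^nF_i\,(u_i-u_{i+1})\le sn,\\
\sum_{i=1}^n\delta_iv_i&=\sum_{i=1}^nF_i\,(v_i-v_{i+1})\ge-rn.
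\end{align*}
Subtracting the second line from the first,
\[
nt\ge\sum_i\delta_i(u_i-v_i)
=\sum_i i\,\delta_i^2+\sum_{i<k}\delta_i\delta_k
=\sum_i\Bigl(i-\frac12\Bigr)\delta_i^2.
\]
The last equality comes from squaring $\sum_i\delta_i=0$.
\end{proof}

\subsection{Construction}\label{sec:construction}

The permutations below, and the method of finding their shapes, are due
to Bhatnagar and Linial \cite[Sections 2.2 and 3.1]{BL}. We include a
condensed verification because they give equality in
Lemma~\ref{lem:key}.

\begin{theorem}\label{thm:construction}
Let $1\le t\le n/2$ and $k=\lfloor\sqrt{n/(2t)}\rfloor$. There are two
permutations in $S_n$ at distance $t$ whose shapes satisfy
$\delta_i=(-1)^{i-1}t$ for $i\le2k$ and $\delta_i=0$ for $i>2k$. In
particular, $\Delta=tk$.
\end{theorem}

\begin{proof}
Suppose that a permutation splits into increasing subsequences whose
sizes form a partition $\nu$, and also into decreasing subsequences
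whose sizes form $\nu'$. An increasing and a decreasing subsequence
share at most one entry, so
\[
\nu_1+\dots+\nu_j\le g_j\le\sum_c\min(j,\nu'_c)=\nu_1+\dots+\nu_j.
\]
By Theorem~\ref{thm:Greene}, the permutation has shape $\nu$.

First let $t=1$ and $n=2k^2$. Divide $\{1,\dots,n\}$ into single values
$x_i,y_i$ and intervals $A_i,B_i$ of size $2i$, in the order
\[
A_{k-1}<\dots<A_1<x_k<\dots<x_1<y_1<\dots<y_k<B_1<\dots<B_{k-1}.
\]
Writing each interval in increasing order, set
\[
\pi=x_k\,B_{k-1}\,x_{k-1}\cdots B_1\,x_1\;
    y_1\,A_1\cdots y_{k-1}\,A_{k-1}\,y_k,
\]
and obtain $\tau$ by exchanging the consecutive values $x_1,y_1$. We
claim that their shapes are the mutually conjugate partitions
\[
\lambda=(2k,2k-2,2k-2,\dots,2,2),\qquad
\mu=(2k-1,2k-1,\dots,1,1).
\]
Let $[b,w,a]$ denote a word made of one entry from each of
$B_{k-1},\dots,B_b$, then the word $w$, then one entry from each of
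$A_a,\dots,A_{k-1}$. These lists are empty when $b=k$ or $a=k$,
respectively.
\begin{itemize}
\item In $\pi$, the increasing subsequences
$x_k\cdots x_1y_1\cdots y_k$ and $A_i$, $B_i$ ($1\le i<k$) have sizes
$\lambda$. The decreasing subsequences $[i,x_i,i]$, $[i,y_i,i]$
($1\le i\le k$) have sizes $\mu$.
\item In $\tau$, the increasing subsequences $x_1$, $y_1$ and
$x_{i+1}B_i$, $A_iy_{i+1}$ ($1\le i<k$) have sizes $\mu$. The
decreasing subsequences $[1,y_1x_1,1]$ and $[i,x_i,i-1]$, $[i-1,y_i,i]$
($2\le i\le k$) have sizes $\lambda$.
\end{itemize}
Each of the two decreasing families draws exactly $2j$ times on $A_j$
and $2j$ times on $B_j$, so its members can be chosen to partition the
entries. This proves the claim, and $\delta_i=(-1)^{i-1}$ for $i\le2k$.

In general, concatenate $t$ copies of $\pi$, each on larger values than
the one before, and append $n-2k^2t$ fixed points. Do the same with
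$\tau$. Each $g_j$ is additive under such concatenation, so each
$\delta_i$ is multiplied by $t$. The two permutations differ by $t$
adjacent transpositions and their inversion numbers differ by $t$, so
their distance is exactly $t$.
\end{proof}

When $n=2k^2t$, this pair has $\sum_i(2i-1)\delta_i^2=4k^2t^2=2nt$, so
Lemma~\ref{lem:key} is sharp for every $t$. For $t=o(n)$ it has
$\Delta=(1-o(1))\sqrt{nt/2}$. Since $\Delta$ is an integer,
Theorems~\ref{thm:main} and~\ref{thm:construction} also give
$L(n,1)=\lfloor\sqrt{n/2}\rfloor$ for all $n\ge2$.

\section{Conclusions}\label{sec:conclusions}

We close with two remarks on the scope of the argument.

\medskip
{\bf The logarithmic factor.} We do not decide whether the factor
$\sqrt{\ln t}$ is necessary for permutations, a question left open in
\cite{BL}. In our proof it appears only in the sum $\sum_q1/(2q-1)$,
which allows for row differences of many different sizes. If all the
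nonzero $|\delta_i|$ are equal, then Lemma~\ref{lem:key} gives
$\Delta\le\sqrt{nt/2}$, which the construction attains when $n=2k^2t$.

\medskip
{\bf Other metrics.} Permutations enter the proof only through
\eqref{eq:sums}. If $\pi$ and $\tau$ agree outside $h$ positions, then
deleting those positions and applying Theorem~\ref{thm:Greene} gives
\eqref{eq:sums} with $r=s=h$. For $t$ arbitrary transpositions we may
take $h=2t$, and the same proof yields $\Delta\le\sqrt{nt(2+\ln(4t))}$.
This makes explicit the extension noted in \cite[Section 4]{BL}.

\begin{thebibliography}{9}

\bibitem{BL}
N.~Bhatnagar and N.~Linial.
On the Lipschitz constant of the RSK correspondence.
{\em J. Combin. Theory Ser. A} 119 (2012), 63--82.
Statement numbers refer to arXiv:1012.1819.

\bibitem{Gre}
C.~Greene.
An extension of Schensted's theorem.
{\em Adv. Math.} 14 (1974), 254--265.

\bibitem{Kam}
M.~S. Kammoun.
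Monotonous subsequences and the descent process of invariant random
permutations.
arXiv:1805.05253, 2018.

\bibitem{Knu}
D.~E. Knuth.
Permutations, matrices, and generalized Young tableaux.
{\em Pacific J. Math.} 34 (1970), 709--727.

\bibitem{OW}
R.~O'Donnell and J.~Wright.
Efficient quantum tomography II.
arXiv:1612.00034, 2016.

\bibitem{Rob}
G.~de~B. Robinson.
On the representations of the symmetric group.
{\em Amer. J. Math.} 60 (1938), 745--760.

\bibitem{Sch}
C.~Schensted.
Longest increasing and decreasing subsequences.
{\em Canad. J. Math.} 13 (1961), 179--191.

\bibitem{Sta}
R.~P. Stanley.
{\em Enumerative Combinatorics, Volume 2}.
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
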